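\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hr}{\mathcal{H}^s_{rad}(B)}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Uniqueness for the fractional H\'enon equation]{Nondegeneracy and uniqueness of radial ground states for the fractional H\'enon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive radial solutions of the fractional H\'enon problem $\Ds u=|x|^\alpha u^p$ in the unit ball $B\subset\R^N$, $u=0$ in $\R^N\setminus B$, where $s\in(0,1)$ and $\alpha\ge0$. The potential in the linearized equation is not monotone for $\alpha>0$, so the known oscillation theorems for fractional Schr\"odinger operators do not apply. We replace them by an identity associated with the vector field $|x|^2x$. For $N\ge3$, we prove that there is exactly one radial ground state solution, and that it is radially nondegenerate, whenever $1<p<\frac{N+2s+2\alpha}{N-2s}$ and $(1-2s)p<1+2s$. This range is optimal: for all other $p>1$ there is no bounded positive radial solution. We also obtain a partial result for $N=2$ and, for all $N\ge2$, uniqueness of radial ground states of the supercritical fractional Lane--Emden equation outside a ball.
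\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$, $s\in(0,1)$, $\alpha\ge0$ and $p>1$, and let $B$ be the open unit ball in $\R^N$. This paper deals with the uniqueness of radial solutions to the fractional H\'enon problem
\begin{equation}\label{eq:henon}
\Ds u=|x|^\alpha u^p\quad\text{in }B,\qquad u>0\quad\text{in }B,\qquad u=0\quad\text{in }\R^N\setminus B .
\end{equation}
The operator $\Ds$ has Fourier symbol $|\xi|^{2s}$, and its bilinear form is
$$
[v,w]_s=\frac{c_{N,s}}2\int_{\R^N\times\R^N}\frac{(v(x)-v(y))(w(x)-w(y))}{|x-y|^{N+2s}}\,dxdy,\qquad c_{N,s}=\frac{4^ss\,\Gamma(\frac N2+s)}{\pi^{N/2}\Gamma(1-s)} .
$$
We put $[v]_s^2=[v,v]_s$. We write $\cH^s(B)$ for the space of functions in $H^s(\R^N)$ which vanish outside $B$, and $\Hr$ for its radial part. By a \emph{radial solution} of \eqref{eq:henon} we mean a bounded function $u\in\Hr$ which is positive in $B$ and satisfies
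$$
[u,\varphi]_s=\int_B|x|^\alpha u^p\varphi\,dx\qquad\text{for all }\varphi\in\cH^s(B).
$$

For a radial potential $V\in L^\infty(B)$, the radial Dirichlet eigenvalues of $\Ds+V$ are
\begin{equation}\label{eq:minmax}
\sigma_k(V)=\min_{\substack{\mathcal S\subset\Hr\\ \dim\mathcal S=k}}\ \max_{w\in\mathcal S\setminus\{0\}}\frac{[w]_s^2+\int_BVw^2\,dx}{\int_Bw^2\,dx},\qquad k\ge1 .
\end{equation}
The linearization of \eqref{eq:henon} at a radial solution $u$ reads
\begin{equation}\label{eq:lin}
\Ds w+V_uw=0\quad\text{in }B,\qquad w\in\Hr,\qquad\text{where }V_u:=-p|x|^\alpha u^{p-1}.
\end{equation}
Using $u$ as a test function, one sees that $\sigma_1(V_u)<0$. We call $u$ a \emph{radial ground state solution} if its radial Morse index is one, that is, if
\begin{equation}\label{eq:gs}
\sigma_2(V_u)\ge0 .
\end{equation}
This holds in particular if $u$ minimizes the quotient
\begin{equation}\label{eq:quotient}
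[v]_s^2\Big/\Big(\int_B|x|^\alpha|v|^{p+1}dx\Big)^{\frac2{p+1}},\qquad v\in\Hr\setminus\{0\}.
\end{equation}

The relevant critical exponent is
$$
p_*:=\frac{N+2s+2\alpha}{N-2s}\quad\text{if }s\ge\tfrac12,\qquad
p_*:=\min\Big\{\frac{N+2s+2\alpha}{N-2s},\ \frac{1+2s}{1-2s}\Big\}\quad\text{if }s<\tfrac12 .
$$
We shall work under the assumption
\begin{equation}\label{eq:assumption}
1<p<p_*,\qquad\text{and in addition}\quad p\le\frac{2+2s+\alpha}{2-2s}\quad\text{if }N=2 .
\end{equation}
Our first main result concerns the second radial eigenvalue of the linearization.

\begin{theorem}\label{th:eig}
Assume \eqref{eq:assumption}. Then $\sigma_2(V_u)\ne0$ for every radial solution $u$ of \eqref{eq:henon}.
\end{theorem}

Results of this type go back to Frank and Lenzmann \cite{FL} and to Frank, Lenzmann and Silvestre \cite{FLS} in the entire space. In the ball, the case $\alpha=0$ is due to Fall and Weth \cite{FW} and to DelaTorre and Parini \cite{DP}. The arguments in \cite{FLS,FW} rest on the fact that a second radial eigenfunction of $\Ds+V$ changes sign exactly once when $V$ is radially nondecreasing. In the ball, it then also has a nonzero fractional normal derivative \cite{FW}. For $\alpha>0$, the potential $V_u$ vanishes at the origin and on $\partial B$ and is negative in between, so these theorems are not available.

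Our proof uses no monotonicity of $u$ or $V_u$. Suppose that $\sigma_2(V_u)=0$, and let $w$ be a corresponding eigenfunction. The Pohozaev identity shows that the fractional normal derivative of $w$ vanishes. By the local Hopf lemma of \cite{FW}, this vanishing itself forces $w$ to change sign exactly once. We then use a second identity, associated with the vector field $|x|^2x$. Pohozaev identities for general vector fields are known \cite{DFW}, but they contain a double integral whose sign is not evident. For radial functions and this particular field, we express the identity through Abel transforms in the variable $|x|^2$. It takes the form
\begin{equation}\label{eq:theta-intro}
\frac{N+\alpha}2+s-p(1-s)=\Big(\frac N2-1-s\Big)\theta ,
\end{equation}
where $\theta$ is a quotient of two integrals involving $u$ and $w$. The sign properties of $w$ yield $0<\theta<\frac{p+1}2$, and this is incompatible with \eqref{eq:assumption} and \eqref{eq:theta-intro}.

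From Theorem~\ref{th:eig} and the same identities we derive our second main result. For $N\ge3$, it settles existence and uniqueness of radial ground state solutions for all $s$, $\alpha$ and $p$.

\begin{theorem}\label{th:main}
Let $N\ge2$, $s\in(0,1)$ and $\alpha\ge0$.
\begin{enumerate}
\item[(i)] If \eqref{eq:assumption} holds, then \eqref{eq:henon} has exactly one radial ground state solution $u$. It is radially nondegenerate, i.e., $w\equiv0$ is the only solution of \eqref{eq:lin}. The minimizers of \eqref{eq:quotient} are precisely the nonzero multiples of $u$.
\item[(ii)] If $N\ge3$ and $p\ge p_*$, then \eqref{eq:henon} has no radial solution.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:main} also applies to an equation without weight, namely
\begin{equation}\label{eq:ext}
\Ds v=v^p\quad\text{in }\R^N\setminus\overline B,\qquad v>0\quad\text{in }\R^N\setminus\overline B,\qquad v=0\quad\text{in }B .
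\end{equation}
By a \emph{fast decay solution} we mean a radial weak solution $v\in\dot H^s(\R^N)$ of \eqref{eq:ext} such that $|x|^{N-2s}v$ is bounded. Ground states and nondegeneracy are defined as above, by means of the form $[w]_s^2-p\int v^{p-1}w^2dx$ on the radial functions $w\in\dot H^s(\R^N)$ which vanish in $B$.

\begin{corollary}\label{cor:ext}
Let $N\ge2$, $s\in(0,1)$ and $p>\frac{N+2s}{N-2s}$. If $(1-2s)p<1+2s$, then \eqref{eq:ext} has exactly one fast decay ground state solution, and it is radially nondegenerate. If $N\ge3$ and $(1-2s)p\ge1+2s$, then \eqref{eq:ext} has no fast decay solution.
\end{corollary}

Let us comment on related work. For $s=1$, problem \eqref{eq:henon} originates in \cite{H}. Ni \cite{Ni} found a radial solution for $1<p<\frac{N+2+2\alpha}{N-2}$. Its uniqueness follows from scaling and ODE uniqueness, see e.g.\ \cite{NN}, an argument which is not available for $s<1$. Already for $s=1$, uniqueness fails for large $\alpha$ without the restriction to radial functions \cite{SSW}. For existence and nonexistence results on fractional H\'enon equations we refer to \cite{BQ,Ma}. In Theorem~\ref{th:main}(ii), the case $p\ge\frac{N+2s+2\alpha}{N-2s}$ is the usual Pohozaev obstruction, cf.\ \cite{FW12,RS-Poh}. The additional information is that the one-dimensional exponent $\frac{1+2s}{1-2s}$ is an obstruction as well, however large $\alpha$ is.

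Uniqueness and nondegeneracy for the critical fractional H\'enon equation in $\R^N$, which is invariant under inversions, are studied in \cite{ABQ}. For $\alpha=0$, uniqueness in bounded domains is proved in \cite{DIS} for parameters close to borderline values. Recent papers treat ground states of logarithmic and pseudo-relativistic equations \cite{APZ,Lv} and all positive solutions of autonomous equations on the real line \cite{JZZ,SZZ}. To our knowledge, uniqueness of radial ground states of \eqref{eq:henon} has remained open for general $\alpha>0$. We stress that we do not exclude radial solutions of higher radial Morse index, and that for $N=2$ we do not cover exponents between $\frac{2+2s+\alpha}{2-2s}$ and $p_*$.

The paper has the following structure. Section~\ref{sec:prelim} contains a factorization of the radial Green operator and the results which we quote from the literature. Theorem~\ref{th:eig} is proved in Section~\ref{sec:eig}, and Theorem~\ref{th:main} and Corollary~\ref{cor:ext} in Section~\ref{sec:uniq}. The integration by parts formulas are derived in Section~\ref{sec:ibp}, and two regularity lemmas in Section~\ref{sec:reg}.

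\section{Preliminaries}\label{sec:prelim}

We let $d\mu=|x|^\alpha dx$ on $B$ and denote the norm of $L^q(B,\mu)$ by $\|\cdot\|_q$.

\begin{lemma}\label{lem:emb}
For $2\le q<p_*+1$, the space $\Hr$ is compactly embedded in $L^q(B,\mu)$.
\end{lemma}

\begin{proof}
Rubin's inequality \cite{Ru}, see also \cite[Theorem 1.2]{DDD}, states that
$$
\int_{\R^N}|x|^{q\frac{N-2s}2-N}|v|^q\,dx\le C[v]_s^q\qquad\text{for radial }v\in H^s(\R^N),
$$
provided that $2\le q<\infty$ and $\frac12-\frac1q\le s$. For $2\le q<p_*+1$ these conditions hold and the power of $|x|$ is less than $\alpha$, so the embedding is continuous. Compactness follows by interpolation with the compact embedding into $L^2(B)$.
\end{proof}

For $f\in L^\infty(B)$, let $\cG f\in\cH^s(B)$ be the weak solution of $\Ds v=f$ in $B$. By \cite[Proposition 1.1]{RS},
\begin{equation}\label{eq:Cs}
\|\cG f\|_{C^s(\R^N)}\le C\|f\|_{L^\infty(B)} .
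\end{equation}
In particular, $\cG$ is a compact operator on the space $C_{rad}(\overline B)$ of continuous radial functions.

From now on we regard radial functions as functions of $\rho=|x|^2$, and a prime denotes the derivative with respect to this variable. We set
$$
h:=\frac N2\ge1,\qquad a:=h+s-1>0,
$$
and we introduce the scalar products
$$
\la f,g\ra=\int_0^1f(\rho)g(\rho)\rho^{h-1}d\rho,\qquad (U,W)=\int_0^1U(\tau)W(\tau)\tau^a\,d\tau
$$
and the Abel type operators
$$
Tf(\tau)=\frac1{\Gamma(s)}\int_0^1(1-t)^{s-1}t^{h-1}f(\tau t)\,dt,\qquad
JU(\rho)=\frac1{\Gamma(s)}\int_\rho^1(\tau-\rho)^{s-1}U(\tau)\,d\tau .
$$
Both operators are bounded on $C([0,1])$. For bounded measurable $f$ and $W$, Fubini's theorem gives
\begin{equation}\label{eq:adj}
\la f,JW\ra=(Tf,W).
\end{equation}
Moreover, for integers $k\ge0$,
\begin{equation}\label{eq:powers}
T(\rho^k)=\frac{\Gamma(h+k)}{\Gamma(h+k+s)}\,\tau^k,\qquad
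J\big((1-\tau)^k\big)=\frac{k!}{\Gamma(k+s+1)}(1-\rho)^{k+s}.
\end{equation}
Factorizations of the following kind are classical in potential theory, cf.\ \cite{Ru,Sn}. We include a short proof.

\begin{lemma}\label{lem:green}
Let $f\in C([0,1])$ and $U=Tf$.
\begin{enumerate}
\item[(i)] We have $\cG(4^sf)=JU$ and $\displaystyle\lim_{\rho\to1}\frac{JU(\rho)}{(1-\rho)^s}=\frac{U(1)}{\Gamma(1+s)}$.
\item[(ii)] If $f\ge0$ and $f\not\equiv0$, then $U(1)>0$ and $JU\ge c(1-\rho)^s$ on $[0,1]$ for some $c>0$.
\item[(iii)] For $\lambda\in(0,1)$, the weak solution of $\Ds v=4^sf$ in $\{|x|^2<\lambda\}$ which vanishes outside this ball is $v=J(U1_{[0,\lambda]})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Dyda's formula \cite[Theorem 1]{Dy}, for every integer $k\ge0$ we have
$$
\Ds\Big[\frac{k!}{\Gamma(k+s+1)}(1-|x|^2)_+^{k+s}\Big]=4^sf_k\quad\text{in }B,\qquad
f_k:=\sum_{j=0}^k(-1)^j\binom kj\frac{\Gamma(h+j+s)}{\Gamma(h+j)}\rho^j .
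$$
By \eqref{eq:powers}, $Tf_k=(1-\tau)^k$, and therefore $\cG(4^sf_k)=JTf_k$. The $f_k$ span all polynomials, so the first claim in (i) follows from \eqref{eq:Cs} and uniform approximation. The limit in (i) follows from the continuity of $U$. In (ii), we have $U\ge0$ and $U(1)>0$, so $JU>0$ on $[0,1)$, and (i) gives the lower bound. Finally, (iii) follows from (i) by scaling, since $T$ commutes with dilations.
\end{proof}

For a bounded continuous function $w$ on $\R^N$, let $E_w\in C(\R^N\times[0,\infty))$ be its Caffarelli--Silvestre extension \cite{CS}. It is given by $E_w(\cdot,0)=w$ and
$$
E_w(x,t)=d_{N,s}\int_{\R^N}\frac{t^{2s}\,w(y)}{(t^2+|x-y|^2)^{\frac{N+2s}2}}\,dy\qquad\text{for }t>0,
$$
where $d_{N,s}$ is chosen such that the kernel has integral one. We need two known facts, neither of which requires monotonicity of the potential.

\begin{lemma}\label{lem:known}
Let $V\in L^\infty(B)$ be radial and locally H\"older continuous, and let $w\in\Hr\cap C(\R^N)$ be an eigenfunction of $\Ds+V$ for the eigenvalue $\sigma_2(V)$.
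\begin{enumerate}
\item[(i)] The subsets $\{E_w>0\}$ and $\{E_w<0\}$ of $\R^N\times[0,\infty)$ are connected, and both meet $B\times\{0\}$.
\item[(ii)] If $e\in\partial B$ and $E_w\ge0$ in a relative neighborhood of $(e,0)$, then $\displaystyle\liminf_{r\nearrow1}\frac{w(re)}{(1-r)^s}>0$.
\end{enumerate}
\end{lemma}

Part (i) is the Courant type bound \cite[Lemma 2.5]{FW}, which goes back to \cite{FL,FLS}. Part (ii) is a special case of the local Hopf lemma \cite[Theorem 5.1]{FW}.

\section{Proof of Theorem~\ref{th:eig}}\label{sec:eig}

We begin by showing that a vanishing fractional normal derivative limits the oscillation of a second radial eigenfunction.

\begin{lemma}\label{lem:once}
Let $V$ and $w$ be as in Lemma~\ref{lem:known}, and suppose that $w(\rho)/(1-\rho)^s\to0$ as $\rho\to1$. Then, after replacing $w$ by $-w$ if necessary, there is $\rho_0\in(0,1)$ such that $(\rho_0-\rho)w(\rho)\ge0$ on $[0,1]$.
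\end{lemma}

\begin{proof}
Since $w$ takes both signs, it suffices to exclude the existence of $0<\rho_1<\rho_2<\rho_3<1$ at which the signs of $w$ alternate strictly. Suppose that such points exist, say with $w(\rho_1)>0$, $w(\rho_2)<0$ and $w(\rho_3)>0$. We view $E_w$ as a function of $(\rho,t)\in[0,\infty)^2$. By Lemma~\ref{lem:known}(i), the relatively open sets $\{\pm E_w>0\}$ are path connected. Let $\gamma_+$ be a path in $\{E_w>0\}$ from $(\rho_1,0)$ to $(\rho_3,0)$. As $E_w(1,0)=0$, this path has a distance $\delta>0$ from $(1,0)$.

By Lemma~\ref{lem:known}(ii) and our assumption, there is a point $z$ with $|z-(1,0)|<\delta$ and $E_w(z)<0$. We join $(\rho_2,0)$ to $z$ within $\{E_w<0\}$ and continue along the line segment from $z$ to $(1,0)$. The resulting path does not meet $\gamma_+$. This is impossible, since two paths in a closed half-plane whose endpoints alternate along the boundary line must intersect, see e.g.\ \cite[Lemma 6.1]{FW}.
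\end{proof}

For $U,W\in C([0,1])$ we define
\begin{equation}\label{eq:R}
\widehat U(\tau):=\int_\tau^1U(t)\,dt,\qquad R(U,W):=\int_0^1\widehat U(\tau)\widehat W(\tau)\,\tau^{a-1}d\tau .
\end{equation}
The next proposition provides the signs of all terms which occur in our identities.

\begin{proposition}\label{prop:signs}
Let $f,g\in C([0,1])$ with $f>0$ in $(0,1)$, and put $U=Tf$, $W=Tg$ and $w=JW$. Suppose that $w\not\equiv0$, $\la f,w\ra=0$ and $W(1)=0$, and that
\begin{equation}\label{eq:pattern}
(\rho_0-\rho)w(\rho)\ge0\quad\text{and}\quad(\rho_0-\rho)g(\rho)\ge0\qquad\text{on }[0,1]
\end{equation}
for some $\rho_0\in(0,1)$. Then
$$
\textup{(i)}\ \ \la\rho f,w\ra<0,\qquad\quad\textup{(ii)}\ \ (\tau U,W)<0,\qquad\quad\textup{(iii)}\ \ R(U,W)>0 .
$$
\end{proposition}

\begin{proof}
(i) We have $\la\rho f,w\ra=\la(\rho-\rho_0)f,w\ra<0$.

(ii) Let $\Phi(\lambda)=\int_0^\lambda UW\tau^a\,d\tau$. By \eqref{eq:adj}, $\Phi(1)=\la f,w\ra=0$, and hence
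$$
(\tau U,W)=-\int_0^1\Phi(\lambda)\,d\lambda .
$$
The value $W(\tau)$ only depends on the restriction of $g$ to $[0,\tau]$. Therefore $W\ge0$ on $[0,\rho_0]$, and so $\Phi\ge0$ on this interval.

Now let $\lambda\in[\rho_0,1)$ and $w_\lambda=J(W1_{[0,\lambda]})$. By Lemma~\ref{lem:green}, we have $\Ds(w_\lambda-w)=0$ weakly in $\{|x|^2<\lambda\}$, while $w_\lambda-w=-w\ge0$ outside this ball. The weak maximum principle gives $w_\lambda\ge w$. Using \eqref{eq:adj} again, we get
$$
\Phi(\lambda)=\la f,w_\lambda\ra\ge\int_0^\lambda fw\,\rho^{h-1}d\rho=-\int_\lambda^1fw\,\rho^{h-1}d\rho\ge0 .
$$
The last inequality is strict for $\lambda=\rho_0$, because $w$ takes negative values. This proves (ii).

(iii) We first check that $\la1,w\ra\ge0$. By \eqref{eq:powers}, $JT1=C(1-\rho)^s$ with $C>0$, and the condition $W(1)=0$ means that $\la g,(1-\rho)^{s-1}\ra=0$. Thus \eqref{eq:adj} and \eqref{eq:pattern} yield
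\begin{equation}\label{eq:mean}
\la1,w\ra=\la g,JT1\ra=C\la g,(1-\rho)^s\ra=C\la g,(\rho_0-\rho)(1-\rho)^{s-1}\ra\ge0 .
\end{equation}
Next, Fubini's theorem and Euler's beta integral show that
$$
\widehat W(\tau)=\frac1{\Gamma(1-s)}\int_\tau^1(\rho-\tau)^{-s}w(\rho)\,d\rho .
$$
We insert this in \eqref{eq:R} and substitute $\tau=\rho t$. Since $a-s=h-1$, we obtain
$$
R(U,W)=\la\Pi,w\ra\qquad\text{with}\qquad\Pi(\rho)=\frac1{\Gamma(1-s)}\int_0^1(1-t)^{-s}t^{a-1}\widehat U(\rho t)\,dt .
$$
As $U>0$ on $(0,1]$, the function $\widehat U$ is positive and strictly decreasing on $[0,1)$, and so is $\Pi$. Hence \eqref{eq:pattern} and \eqref{eq:mean} give $R(U,W)>\Pi(\rho_0)\la1,w\ra\ge0$.
\end{proof}

We now return to the H\'enon equation, and we abbreviate
\begin{equation}\label{eq:constants}
\begin{aligned}
\kappa&=\frac{N+\alpha}2+s-p(1-s),&\qquad \nu&=\frac N2-1-s,\\
\eps_1&=\frac{N+\alpha}{p+1}-\frac{N-2s}2,&\qquad \eps_2&=\frac2{p+1}-(1-2s).
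\end{aligned}
\end{equation}
Then $p<p_*$ if and only if $\eps_1>0$ and $\eps_2>0$. Moreover, a direct computation shows that
\begin{equation}\label{eq:algebra}
\kappa-\frac{p+1}2\,\nu=\frac{p+1}2(\eps_1+\eps_2).
\end{equation}

\begin{lemma}\label{lem:identities}
Let $u$ be a radial solution of \eqref{eq:henon}, let $w$ solve \eqref{eq:lin}, and put
\begin{equation}\label{eq:fg}
f=4^{-s}\rho^{\alpha/2}u^p,\qquad g=4^{-s}p\,\rho^{\alpha/2}u^{p-1}w,\qquad U=Tf,\qquad W=Tg .
\end{equation}
Then $u=JU$, $w=JW$, $\la f,w\ra=0$ and $W(1)=0$. Moreover,
\begin{align}
\kappa\la\rho f,w\ra&=\nu\,(\tau U,W),\label{eq:id2}\\
2(\tau U,W)&=(p+1)\la\rho f,w\ra+sa\,R(U,W).\label{eq:id3}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:grad}, the functions $u$ and $w$ are continuous, and Proposition~\ref{prop:ibp} applies to $f$ and $g$. Lemma~\ref{lem:green} gives $u=JU$, $w=JW$ and $U(1)>0$. Let $m=fw$ and $M_j=\la\rho^j,m\ra$ for $j=0,1$. Since $gu=pm$, it follows from \eqref{eq:adj} that $M_0=(U,W)=pM_0$. Hence $M_0=(U,W)=0$.

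In $(0,1)$ we have $f'w=\frac\alpha{2\rho}m+gu'$, so that
$$
f'w+g'u=\frac\alpha{2\rho}\,m+p\,m' .
$$
Since $m$ is continuous and $m(1)=0$, an integration by parts gives
$$
\la\rho^{j+1}f',w\ra+\la\rho^{j+1}g',u\ra=\Big(\frac\alpha2-p(h+j)\Big)M_j,\qquad j=0,1 .
$$
With $j=0$, formula \eqref{eq:P1} reduces to $U(1)W(1)=0$, so $W(1)=0$. With $j=1$, the left hand side of \eqref{eq:P2} equals
$$
\Big(\frac\alpha2-p(h+1)+(p+1)(h+s)\Big)M_1=\kappa M_1,
$$
which proves \eqref{eq:id2}. Finally, \eqref{eq:id3} is \eqref{eq:P3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:eig} (completed)]
Suppose that $\sigma_2(V_u)=0$, and let $w$ be a corresponding eigenfunction. We use the notation \eqref{eq:fg}. The potential $V_u$ is bounded and H\"older continuous by \eqref{eq:Cs}. By Lemmas~\ref{lem:identities} and~\ref{lem:green}(i), we have $w(\rho)/(1-\rho)^s\to0$ as $\rho\to1$. Since $g$ has the same sign as $w$, Lemma~\ref{lem:once} allows us to assume \eqref{eq:pattern}. Proposition~\ref{prop:signs} and \eqref{eq:id3} then show that
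$$
\theta:=\frac{(\tau U,W)}{\la\rho f,w\ra}\in\Big(0,\frac{p+1}2\Big).
$$
By \eqref{eq:id2}, the affine function $\ell(t)=\kappa-\nu t$ vanishes at $\theta$. On the other hand, $\ell(\frac{p+1}2)>0$ by \eqref{eq:algebra}. We therefore reach a contradiction once we know that $\ell(0)=\kappa\ge0$.

If $\nu\ge0$, then $\kappa>0$ by \eqref{eq:algebra}. If $N=2$, then $\kappa\ge0$ is the second condition in \eqref{eq:assumption}. The only remaining case is $N=3$ and $s>\frac12$. Here $\eps_1>0$ implies that
$$
\kappa=\frac{3+\alpha}2+1-(p+1)(1-s)>1+(p+1)\Big(\frac{3-2s}4-(1-s)\Big)=1+(p+1)\frac{2s-1}4>0 .
$$
This finishes the proof.
\end{proof}

\section{Existence and uniqueness of radial ground state solutions}\label{sec:uniq}

This section contains the proofs of Theorem~\ref{th:main} and Corollary~\ref{cor:ext}. We first determine the range of existence.

\begin{proposition}\label{prop:existence}
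If $1<p<p_*$, then \eqref{eq:quotient} has a minimizer, and every minimizer is a multiple of a radial ground state solution of \eqref{eq:henon}. Conversely, if $N\ge3$ and \eqref{eq:henon} has a radial solution, then $p<p_*$.
\end{proposition}

\begin{proof}
Let $1<p<p_*$. A minimizer $v$ exists by Lemma~\ref{lem:emb}. No minimizer changes sign, since otherwise $[|v|]_s<[v]_s$. Hence a suitable multiple $u\ge0$ of $v$ solves $\Ds u=|x|^\alpha u^p$ weakly in $B$. It is bounded by Lemma~\ref{lem:moser}, applied with $q\in(p+1,p_*+1)$, $c=u^{p-1}$ and $m=\frac q{p-1}$. By \eqref{eq:Cs} and Lemma~\ref{lem:green}(ii), it is continuous and positive in $B$. The second order condition for a minimum reads
$$
[w]_s^2+\int_BV_uw^2\,dx\ge0\qquad\text{for all }w\in\Hr\text{ with }\int_Bu^pw\,d\mu=0,
$$
and this implies \eqref{eq:gs}.

Conversely, let $u$ be a radial solution, and let $f$ and $U$ be as in \eqref{eq:fg}. Put $A_j=\la\rho^jf,u\ra$, so that $0<A_1<A_0=(U,U)$. From
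$$
(p+1)f'u=\frac\alpha{2\rho}fu+p(fu)'
$$
we obtain $(p+1)\la\rho^{j+1}f',u\ra=(\frac\alpha2-p(h+j))A_j$ for $j=0,1$. By Lemma~\ref{lem:grad} we may apply Proposition~\ref{prop:ibp} with $g=f$, and we find
$$
U(1)^2=\eps_1A_0,\qquad \frac{2\kappa}{p+1}A_1=U(1)^2+\nu(\tau U,U),\qquad(\tau U,U)=A_1+\frac{sa}2R(U,U).
$$
The first identity shows that $\eps_1>0$. Combining all three with \eqref{eq:algebra} gives
$$
\eps_2A_1=\eps_1(A_0-A_1)+\frac{sa\,\nu}2R(U,U).
$$
If $N\ge3$ and $s<\frac12$, then $\nu>0$ and therefore $\eps_2>0$. For $s\ge\frac12$ the inequality $\eps_2>0$ is trivial. Thus $p<p_*$.
\end{proof}

To pass from nondegeneracy to uniqueness we continue solutions in the exponent, as in Lin \cite{Lin}. Bounds along the branch come from a differential inequality, a device used by Frank and Lenzmann \cite{FL} for continuation in $s$.

Let $\lambda_1\le\lambda_2$ be the first two min-max values of $[v]_s^2/\|v\|_2^2$ on $\Hr$. As in the last proof, every eigenfunction for $\lambda_1$ has a strict sign in $B$. Hence $0<\lambda_1<\lambda_2$, and we fix a positive first eigenfunction $\varphi_1$. Every radial solution of \eqref{eq:henon} satisfies $\lambda_1\|u\|_2^2\le[u]_s^2=\int_Bu^{p+1}d\mu$, so that
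\begin{equation}\label{eq:lower}
\|u\|_\infty^{p-1}\ge\lambda_1 .
\end{equation}

\begin{lemma}\label{lem:branch}
Let $p_0$ satisfy \eqref{eq:assumption}, and let $u_0$ be a radial ground state solution for $p=p_0$. Then there is a $C^1$ curve $(1,p_0]\to C_{rad}(\overline B)$, $p\mapsto u_p$, of radial ground state solutions with $u_{p_0}=u_0$ and
\begin{equation}\label{eq:limit}
\limsup_{p\to1}\|u_p\|_\infty^{p-1}\le\lambda_1 .
\end{equation}
Two such curves which agree at one exponent are identical.
\end{lemma}

\begin{proof}
All $p\in(1,p_0]$ satisfy \eqref{eq:assumption}. The map
$$
F:C_{rad}(\overline B)\times(1,\infty)\to C_{rad}(\overline B),\qquad F(u,p)=u-\cG(|x|^\alpha u_+^p)
$$
is of class $C^1$. By Lemma~\ref{lem:green}(ii), its zeros with $u\not\equiv0$ are exactly the radial solutions of \eqref{eq:henon}. At a radial ground state solution with $p\le p_0$, Theorem~\ref{th:eig} gives
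\begin{equation}\label{eq:gap}
\sigma_1(V_u)<0<\sigma_2(V_u).
\end{equation}
Thus $\partial_uF(u,p)$ is injective. Being a compact perturbation of the identity, it is invertible. Moreover, $\sigma_2(V_u)$ depends continuously on $(u,p)$ by \eqref{eq:minmax}. Hence, near $(u,p)$, the zeros of $F$ form a single $C^1$ curve of radial ground state solutions, parametrized by $p$. This proves the last assertion, and it yields a curve through $u_0$ on a maximal interval $(p_1,p_0]$ with $p_1\ge1$.

We now bound this curve. Let
$$
A(p)=\int_Bu_p^{p+1}d\mu,\qquad v_p=A^{-\frac1{p+1}}u_p,\qquad S(p)=[v_p]_s^2=A^{\frac{p-1}{p+1}} .
$$
Then
\begin{equation}\label{eq:normalized}
\int_Bv_p^{p+1}d\mu=1,\qquad \Ds v_p=S|x|^\alpha v_p^p\quad\text{in }B,\qquad u_p^{p-1}=Sv_p^{p-1}.
\end{equation}
We differentiate $F(u_p,p)=0$ with respect to $p$ and integrate against $u_p^p\,d\mu$. Since $\cG$ is symmetric, this gives
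$$
(1-p)\int_Bu_p^p\,\partial_pu_p\,d\mu=\int_Bu_p^{p+1}\log u_p\,d\mu,\qquad\text{and hence}\qquad\frac{dA}{dp}=-\frac2{p-1}\int_Bu_p^{p+1}\log u_p\,d\mu .
$$
Fix $q\in(p_0+1,p_*+1)$. By the last identity, Jensen's inequality for the probability measure $v_p^{p+1}d\mu$, and Lemma~\ref{lem:emb},
$$
-\frac d{dp}\log S=\frac2{p+1}\int_Bv_p^{p+1}\log v_p\,d\mu\le\frac{2\log\|v_p\|_q^q}{(p+1)(q-p-1)}\le C\big(1+(\log S)_+\big),
$$
where $C$ is independent of $p\in(p_1,p_0]$. By Gronwall's inequality, $S$ is bounded on $(p_1,p_0]$, and so is $\|v_p\|_q$. Consequently $Sv_p^{p-1}\le S(1+v_p^{p_0-1})$ is bounded in $L^{q/(p_0-1)}(B,\mu)$. Lemma~\ref{lem:moser} now shows that
\begin{equation}\label{eq:bounds}
S(p)+\|v_p\|_\infty\le C\qquad\text{for }p\in(p_1,p_0].
\end{equation}

Suppose that $p_1>1$. Then $u_p$ is uniformly bounded by \eqref{eq:normalized} and \eqref{eq:bounds}. By \eqref{eq:Cs}, it converges in $C(\overline B)$ along a sequence $p\to p_1$. The limit is nonzero by \eqref{eq:lower}, so it is a radial ground state solution for $p=p_1$. The local curve through this solution extends our curve beyond $p_1$, contrary to maximality. Hence $p_1=1$.

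Finally, testing \eqref{eq:normalized} with $\varphi_1$ gives
$$
\lambda_1\int_Bv_p\varphi_1\,d\mu=S\int_Bv_p^p\varphi_1\,d\mu .
$$
By \eqref{eq:bounds}, $v_p^p-v_p\to0$ uniformly as $p\to1$. Moreover, $\int_Bv_p\varphi_1\,d\mu$ is bounded away from zero, because $\varphi_1>0$ in $B$, $0\le v_p\le C$ and $\int_Bv_p^{p+1}d\mu=1$. Therefore $S(p)\to\lambda_1$, and \eqref{eq:limit} follows from $u_p^{p-1}\le S\,C^{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (ii) and the existence in (i) are contained in Proposition~\ref{prop:existence}, and nondegeneracy follows from \eqref{eq:gap}. It remains to prove uniqueness, which by Proposition~\ref{prop:existence} also gives the description of the minimizers.

Suppose that there are two radial ground state solutions for an exponent $p_0$ satisfying \eqref{eq:assumption}. Let $u_p$ and $\tilde u_p$ be the corresponding curves from Lemma~\ref{lem:branch}, so that $u_p\ne\tilde u_p$ for all $p\in(1,p_0]$. By \eqref{eq:limit}, we may fix $p$ so close to $1$ that
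$$
\Lambda:=p\max\big\{\|u_p\|_\infty^{p-1},\|\tilde u_p\|_\infty^{p-1}\big\}<\lambda_2 .
$$
The difference $z=u_p-\tilde u_p$ solves $\Ds z=c|x|^\alpha z$ in $B$ with a function $0\le c\le\Lambda$. It changes sign, since the two equations imply that $\int_Bu_p\tilde u_p(u_p^{p-1}-\tilde u_p^{p-1})\,d\mu=0$. Write $z=z_+-z_-$ with $z_\pm=\max\{\pm z,0\}$. Testing with $z_\pm$ gives
$$
[z_\pm]_s^2-\int_Bcz_\pm^2\,d\mu=[z_+,z_-]_s\le0 .
$$
Hence every $\varphi=t_1z_+-t_2z_-$ with $t_1,t_2\in\R$ satisfies
$$
[\varphi]_s^2-\int_Bc\varphi^2\,d\mu=(t_1-t_2)^2[z_+,z_-]_s\le0 .
$$
These functions form a two-dimensional subspace of $\Hr$, so $\lambda_2\le\Lambda$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
The Kelvin transform $v^*(x)=|x|^{2s-N}v(x/|x|^2)$ is an isometric involution of $\dot H^s(\R^N)$, see e.g.\ \cite{FW12}. It maps the radial functions which vanish in $B$ onto $\Hr$. With $\alpha:=(N-2s)p-(N+2s)>0$, a change of variables gives
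$$
\int_{\R^N\setminus B}v^{p-1}w\varphi\,dx=\int_B|x|^\alpha(v^*)^{p-1}w^*\varphi^*\,dx .
$$
Hence $v$ is a fast decay solution of \eqref{eq:ext} if and only if $v^*$ is a radial solution of \eqref{eq:henon}, and the two linearizations have the same radial Morse index and nullity. Since
$$
p=\frac{N+2s+\alpha}{N-2s}<\frac{N+2s+2\alpha}{N-2s},
$$
both \eqref{eq:assumption} and the condition $p<p_*$ are equivalent to $(1-2s)p<1+2s$. The claim now follows from Theorem~\ref{th:main}.
\end{proof}

\section{Appendix I: Three integration by parts formulas}\label{sec:ibp}

Here we derive the identities used in Lemma~\ref{lem:identities} and Proposition~\ref{prop:existence}. Let $\cX$ be the space of all $f\in C([0,1])$ which are locally absolutely continuous in $(0,1)$ and satisfy
$$
\|f\|_{\cX}:=\sup_{[0,1]}|f|+\int_0^1\rho|f'|\,d\rho<\infty .
$$
Formula \eqref{eq:P1} below is the radial case of the bilinear Pohozaev identity of Ros-Oton and Serra \cite{RS-Poh}. Formula \eqref{eq:P2} is its counterpart for the operator $|x|^2x\cdot\nabla=2\rho^2\partial_\rho$.

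\begin{proposition}\label{prop:ibp}
Let $f,g\in\cX$, and put $U=Tf$, $W=Tg$, $u=JU$ and $w=JW$. Then, with $\nu=h-1-s$ and $R$ as in \eqref{eq:R},
\begin{align}
\la\rho f',w\ra+\la\rho g',u\ra&=U(1)W(1)-(h+s)(U,W),\label{eq:P1}\\
\la\rho^2f'+(h+s)\rho f,w\ra+\la\rho^2g'+(h+s)\rho g,u\ra&=U(1)W(1)+\nu\,(\tau U,W),\label{eq:P2}\\
\la\rho f,w\ra+\la\rho g,u\ra&=2(\tau U,W)-sa\,R(U,W).\label{eq:P3}
\end{align}
\end{proposition}

\begin{proof}
Since $h\ge1$, all terms in \eqref{eq:P1} and \eqref{eq:P2} are continuous bilinear forms on $\cX$. Polynomials are dense in $\cX$. Indeed, $f(\max\{\cdot,\delta\})\to f$ in $\cX$ as $\delta\to0$, and these functions belong to $W^{1,1}(0,1)$, where polynomials are dense. We may therefore assume that $f$ and $g$ are polynomials.

Checking on monomials with the help of \eqref{eq:powers}, we find that
$$
T(\rho f')=\tau U',\qquad T\big(\rho^2f'+(h+s)\rho f\big)=\tau^2U'+h\tau U,
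$$
and likewise for $g$. By \eqref{eq:adj}, the left hand sides of \eqref{eq:P1} and \eqref{eq:P2} are thus equal to
$$
\int_0^1\tau^{a+1}(UW)'\,d\tau\qquad\text{and}\qquad\int_0^1\tau^{a+2}(UW)'\,d\tau+2h(\tau U,W),
$$
respectively. Both formulas follow by integration by parts, because $a+1=h+s$ and $2h-a-2=\nu$.

To prove \eqref{eq:P3}, we note that
$$
J(\tau U)-\rho JU=\frac1{\Gamma(s)}\int_\rho^1(\tau-\rho)^sU(\tau)\,d\tau=sJ\widehat U .
$$
By \eqref{eq:adj}, this gives $\la\rho g,u\ra=(\tau U,W)-s(\widehat U,W)$. In the same way, $\la\rho f,w\ra=(\tau U,W)-s(U,\widehat W)$. Since $a>0$, we have
$$
(\widehat U,W)+(U,\widehat W)=-\int_0^1\tau^a(\widehat U\widehat W)'\,d\tau=a\,R(U,W),
$$
and \eqref{eq:P3} follows.
\end{proof}

\section{Appendix II: Some regularity lemmas}\label{sec:reg}

The two estimates in this appendix are obtained by standard methods. The first one is a Moser iteration within the class of radial functions.

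\begin{lemma}\label{lem:moser}
Let $2<q<p_*+1$ and $m>\frac q{q-2}$, and let $c$ be a radial function with $\|c\|_m\le L$. If $v\in\Hr$ satisfies $[v,\varphi]_s=\int_Bcv\varphi\,d\mu$ for all $\varphi\in\Hr$, then $\|v\|_\infty\le C\|v\|_q$ with $C=C(N,s,\alpha,q,m,L)$.
\end{lemma}

\begin{proof}
Let $\beta\ge1$ and $k>0$. Put $t_k=\max\{-k,\min\{t,k\}\}$ for $t\in\R$, and
$$
\phi(t)=|t_k|^{2\beta-2}t_k,\qquad\psi(t)=|t_k|^{\beta-1}t_k .
$$
Then $(\psi')^2\le\beta\phi'$ almost everywhere. By the Cauchy--Schwarz inequality,
$$
(\psi(t)-\psi(\tilde t))^2\le\beta(t-\tilde t)(\phi(t)-\phi(\tilde t))\qquad\text{for }t,\tilde t\in\R .
$$
With $m'=\frac m{m-1}$ and a constant $K$ from Lemma~\ref{lem:emb}, it follows that
$$
\|\psi(v)\|_q^2\le K[\psi(v)]_s^2\le K\beta[v,\phi(v)]_s\le K\beta L\|v\|_{2\beta m'}^{2\beta}.
$$
Letting $k\to\infty$, we obtain $\|v\|_{\beta q}\le(K\beta L)^{\frac1{2\beta}}\|v\|_{2\beta m'}$. By assumption, $\chi:=\frac q{2m'}>1$. The claim follows by applying this inequality with $\beta=\chi^j$ for $j=1,2,\dots$
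\end{proof}

\begin{lemma}\label{lem:grad}
Let $p>1$, let $u$ be a radial solution of \eqref{eq:henon}, and let $w$ be a (possibly trivial) solution of \eqref{eq:lin}. Then $u,w\in C^s(\R^N)\cap C^1(B\setminus\{0\})$, and the functions $f$ and $g$ in \eqref{eq:fg} belong to $\cX$.
\end{lemma}

\begin{proof}
The function $w$ is bounded by Lemma~\ref{lem:moser}, so $u,w\in C^s(\R^N)$ by \eqref{eq:Cs}. Together with Lemma~\ref{lem:green}(ii), this gives
\begin{equation}\label{eq:twosided}
C^{-1}d^s\le u\le Cd^s,\qquad|w|\le Cd^s,\qquad\text{where }d(x)=(1-|x|)_+ .
\end{equation}
Fix $x_0\in B\setminus\{0\}$, let $d_0=d(x_0)$ and $\delta=\frac12|x_0|d_0$, and define
$$
\tilde u(y)=d_0^{-s}u(x_0+\delta y),\qquad\tilde w(y)=d_0^{-s}w(x_0+\delta y).
$$
By \eqref{eq:twosided}, we have $\tilde u+|\tilde w|\le C(1+|y|)^s$ in $\R^N$ and $\tilde u\ge C^{-1}$ in $B$, with $C$ independent of $x_0$. Moreover,
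$$
\Ds\tilde u=b\,\tilde u^p,\qquad\Ds\tilde w=p\,b\,\tilde u^{p-1}\tilde w\qquad\text{in }B,
$$
where $b(y)=\delta^{2s}d_0^{s(p-1)}|x_0+\delta y|^\alpha$ is bounded in $C^1(\overline B)$ independently of $x_0$.

We use the interior estimates in \cite[Corollaries 2.4 and 2.5]{RS}. They bound a solution of $\Ds v=\zeta$ on a smaller ball in $C^\gamma$, $\gamma<2s$, by the local $L^\infty$ norms of $v$ and $\zeta$ and by $\int_{\R^N}|v|(1+|y|)^{-N-2s}dy$. They also bound it in $C^{\gamma+2s}$ by the local $C^\gamma$ norms of $v$ and $\zeta$ and the same integral, if $\gamma$ and $\gamma+2s$ are not integers. After finitely many applications, we see that $\tilde u$ and $\tilde w$ are $C^1$ near $0$ and that $|\nabla\tilde u(0)|+|\nabla\tilde w(0)|\le C$. In the variable $\rho$ this means that
$$
\rho\,(|u'|+|w'|)\le C(1-\rho)^{s-1}\qquad\text{in }(0,1).
$$
Since $w/u$ is bounded by \eqref{eq:twosided}, the same bound holds for $\rho(|f'|+|g'|)$. Hence $f,g\in\cX$.
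\end{proof}

\begin{thebibliography}{99}

\bibitem{ABQ} S. Alarc\'on, B. Barrios and A. Quaas, \emph{Linear non-degeneracy and uniqueness of the bubble solution for the critical fractional H\'enon equation in $\R^N$}, Discrete Contin. Dyn. Syst. 43 (2023).

\bibitem{APZ} X. An, S. Peng and F. Zhong, \emph{Quantitative analysis of ground states for the fractional logarithmic Schr\"odinger equation}, arXiv:2609.10254.

\bibitem{BQ} B. Barrios and A. Quaas, \emph{The sharp exponent in the study of the nonlocal H\'enon equation in $\R^N$: a Liouville theorem and an existence result}, Calc. Var. Partial Differential Equations 59 (2020).

\bibitem{CS} L. Caffarelli and L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007), 1245--1260.

\bibitem{DP} A. DelaTorre and E. Parini, \emph{Uniqueness of least energy solutions to the fractional Lane--Emden equation in the ball}, preprint, 2023.

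\bibitem{DDD} P. L. De N\'apoli, I. Drelichman and R. G. Dur\'an, \emph{On weighted inequalities for fractional integrals of radial functions}, Illinois J. Math. 55 (2011), 575--587.

\bibitem{DIS} A. Dieb, I. Ianni and A. Salda\~na, \emph{Uniqueness and nondegeneracy for Dirichlet fractional problems in bounded domains via asymptotic methods}, Nonlinear Anal. 236 (2023).

\bibitem{DFW} S. M. Djitte, M. M. Fall and T. Weth, \emph{A generalized fractional Pohozaev identity and applications}, Adv. Calc. Var. 17 (2024).

\bibitem{Dy} B. Dyda, \emph{Fractional calculus for power functions and eigenvalues of the fractional Laplacian}, Fract. Calc. Appl. Anal. 15 (2012), 536--555.

\bibitem{FW12} M. M. Fall and T. Weth, \emph{Nonexistence results for a class of fractional elliptic boundary value problems}, J. Funct. Anal. 263 (2012), 2205--2227.

\bibitem{FW} M. M. Fall and T. Weth, \emph{Second radial eigenfunctions to a fractional Dirichlet problem and uniqueness for a semilinear equation}, arXiv preprint, 2024.

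\bibitem{FL} R. L. Frank and E. Lenzmann, \emph{Uniqueness of non-linear ground states for fractional Laplacians in $\R$}, Acta Math. 210 (2013), 261--318.

\bibitem{FLS} R. L. Frank, E. Lenzmann and L. Silvestre, \emph{Uniqueness of radial solutions for the fractional Laplacian}, Comm. Pure Appl. Math. 69 (2016), 1671--1726.

\bibitem{H} M. H\'enon, \emph{Numerical experiments on the stability of spherical stellar systems}, Astronom. Astrophys. 24 (1973), 229--238.

\bibitem{JZZ} Y. Jiang, X. Zeng and H. S. Zhou, \emph{Uniqueness and nondegeneracy of positive solutions for a class of fractional Schr\"odinger equations in $\R$}, arXiv:2611.20376.

\bibitem{Lin} C.-S. Lin, \emph{Uniqueness of least energy solutions to a semilinear elliptic equation in $\R^2$}, Manuscripta Math. 84 (1994), 13--19.

\bibitem{Lv} Z. Lv, \emph{Uniqueness of positive radial ground states for the massive pseudo-relativistic nonlinear Schr\"odinger equation}, arXiv:2609.35030.

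\bibitem{Ma} L. Ma, \emph{On nonlocal H\'enon type problems with the fractional Laplacian}, Nonlinear Anal. 203 (2021).

\bibitem{Ni} W.-M. Ni, \emph{A nonlinear Dirichlet problem on the unit ball and its applications}, Indiana Univ. Math. J. 31 (1982), 801--807.

\bibitem{NN} W.-M. Ni and R. D. Nussbaum, \emph{Uniqueness and nonuniqueness for positive radial solutions of $\Delta u+f(u,r)=0$}, Comm. Pure Appl. Math. 38 (1985), 67--108.

\bibitem{RS} X. Ros-Oton and J. Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. 101 (2014), 275--302.

\bibitem{RS-Poh} X. Ros-Oton and J. Serra, \emph{The Pohozaev identity for the fractional Laplacian}, Arch. Ration. Mech. Anal. 213 (2014), 587--628.

\bibitem{Ru} B. S. Rubin, \emph{One-dimensional representation, inversion and certain properties of Riesz potentials of radial functions}, Mat. Zametki 34 (1983), 521--533.

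\bibitem{SSW} D. Smets, J. Su and M. Willem, \emph{Non-radial ground states for the H\'enon equation}, Commun. Contemp. Math. 4 (2002), 467--480.

\bibitem{Sn} I. N. Sneddon, \emph{Mixed Boundary Value Problems in Potential Theory}, North-Holland, Amsterdam, 1966.

\bibitem{SZZ} X. Su, C. Zhang and J. Zhang, \emph{Uniqueness of positive solutions of mixed Laplacian and fractional Laplacian in $\R$}, arXiv:2611.12035.

\end{thebibliography}

\end{document}
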